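\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{natbib}
\setcitestyle{authoryear,round,citesep={;},aysep={,},yysep={;}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\algorithmicrequire}{\textbf{input:}}
\renewcommand{\algorithmicensure}{\textbf{output:}}

\newcommand{\tr}{^{\top}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\evmax}{\lambda_{\max}}
\newcommand{\Probe}{\texttt{Probe}}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof that Trust Region Problems\\ are Solvable in Linear Time}
\author{Claude}
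\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hazan and Koren showed that a quadratic function can be approximately maximized over an ellipsoid in time linear in the number of non-zero entries of the input, by reducing the problem to eigenvalue computations.
We give an elementary proof that takes less than a page.
A binary search finds two approximate eigenvectors, one on each side of the boundary of the ellipsoid, and one scalar quadratic equation combines them into a solution.
No convex relaxation, duality theorem or gradient method is involved.
We also correct a factor of the condition number in the original statement, and show that no algorithm based on matrix-vector products can avoid this correction.
\end{abstract}

\section{Introduction}

The \emph{trust region} problem asks for the maximum of a quadratic function over an ellipsoid:
\begin{align} \label{eq:problem}
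\begin{array}{ll}
	\text{maximize} \quad & f(x) = x\tr A x + 2b\tr x \\
	\text{subject to} \quad & \norm{x}_M^2 = x\tr M x \le 1 ~.
\end{array}
\end{align}
Here $A, M \in \reals^{n\times n}$ are symmetric, $M$ is positive definite, and $b \in \reals^n$.
No assumption is made on the signs of the eigenvalues of $A$.
The problem is the basic step of a large family of methods for nonlinear optimization \citep{conn2000}.

Its ties to eigenvalue problems have long been used in practice \citep{more1983,rendl1997}, but the first linear-time guarantee is due to \citet{hazan2014}.
Their proof relaxes a feasibility version of \eqref{eq:problem} to a semidefinite program (SDP) and runs a binary search on the dual.
It then uses the minimax theorem and a linear program to recover a primal matrix of rank two, and rounds this matrix with the rotation procedure of \citet{sturm2003}.
The same machinery underlies the extension of \citet{jiang2020} to indefinite constraints.

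Later proofs take other routes.
For the Euclidean ball, \citet{honguyen2017} and \citet{wang2017} convexify the objective with one eigenvalue computation and then invoke Nesterov's accelerated method.
This argument is short and saves logarithmic factors, and \citet{carmon2018} obtain comparable rates for Krylov subspace methods.
These results do not cover a general sparse $M$, since mapping the ellipsoid to a ball destroys sparsity.
\citet{wang2022} carry convexification over to general quadratic constraints.
To do so they need a convex hull theorem, an error analysis for generalized eigenvalues, an accelerated minimax method and a rounding step.

\paragraph{Our contribution.}
We give a direct proof for general $M$, whose only outside ingredient is the eigenvalue oracle that all of these reductions need.
The idea is the following.
Suppose that a Lagrangian of the problem is positive at one point inside the ellipsoid and at one point outside it.
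The line through the two points meets the boundary twice.
The Lagrangian is quadratic along this line, so it is positive at one of the two intersections, and there the constraint term vanishes.
A binary search over the multiplier supplies the two points.

The homogenized matrices and the binary search over their convex combinations are taken from \citet{hazan2014}; \citet{lu2022} use a similar search for the min-max of two Rayleigh quotients.
Restricting two quadratic forms to a plane is the classical device behind the theorem of \citet{dines1941} and the related lemma of \citet{yuan1990}.
Stepping to the boundary with a favorable sign goes back to \citet{more1983}, and a scalar quadratic equation is also the basic step of \citet{sturm2003}.
Our observation is that such a step can be applied directly to two approximate eigenvectors.
This removes the SDP, together with everything needed to solve and round it.

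\section{Setup and Statement of Results} \label{sec:setup}

We keep the parameters of \citet{hazan2014}, which are assumed to be known:
\[
	\lambda = \max\{2(\norm{A}_2+\norm{b}),\, \norm{M}_2,\, 1\}~, \qquad
	\mu = \min\{\lambda_{\min}(M),\, 1\}~, \qquad
	\kappa = \lambda/\mu ~.
\]
Let $N \ge n$ bound the number of non-zero entries of $A$ and $M$.
Time is measured in exact real operations, including square roots, and $\tO$ suppresses polylogarithmic factors.
For a symmetric matrix $B$ we write $B[z] = z\tr B z$.

\begin{definition} \label{def:oracle}
An approximate eigenvalue oracle receives a symmetric matrix $B$, an accuracy $\gamma>0$ and a failure probability $\delta>0$.
It outputs a random unit vector $w$ such that $B[w] \ge \evmax(B)-\gamma$ with probability at least $1-\delta$.
\end{definition}

Given a target $c \in [0,\lambda]$ and a slack $\eta \in (0,1]$, the task is either to report that the system
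\begin{align} \label{eq:feas}
	f(x) \ge c+\eta ~, \qquad \norm{x}_M^2 \le 1-\eta
\end{align}
is infeasible, or to find a vector $x$ with
\begin{align} \label{eq:approx}
	f(x) \ge c ~, \qquad \norm{x}_M^2 \le 1 ~.
\end{align}

\begin{theorem} \label{thm:main}
Let $c\in[0,\lambda]$, $\eta\in(0,1]$ and $\delta\in(0,1)$.
With probability at least $1-\delta$, Algorithm~\ref{alg:main} either outputs a vector satisfying \eqref{eq:approx} or is correct in reporting that \eqref{eq:feas} is infeasible.
It makes at most $\lceil \log_2(12\kappa/\eta)\rceil+2$ oracle calls.
With the Lanczos method as the oracle, its total running time is $\tO(N\sqrt{\kappa/\eta})$.
\end{theorem}

This is the main theorem of \citet{hazan2014}, with one necessary correction.
Their statement has slack $\eps/\kappa$, $O(\log(\kappa/\eps))$ oracle calls, and time $\tO(N\sqrt{\kappa/\eps})$.
For $\eps\le 1$, taking $\eta=\eps/\kappa$ above gives their guarantee and their number of calls, in time $\tO(N\kappa/\sqrt{\eps})$.
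Taking $\eta=\eps$ gives their number of calls and their running time.
We do not claim the smaller slack and the smaller time together.
Section~\ref{sec:kappa} shows that this combination fails for their algorithm, and that no algorithm accessing $A$ through matrix-vector products can attain it.

The guarantee for the optimization problem follows.
Let $v^\star$ be the optimal value of \eqref{eq:problem}, and let $\kappa_M=\max\{\norm{M}_2,1\}/\mu$.

\begin{corollary} \label{cor:opt}
For $\eps\in(0,1]$, a vector $x$ with $\norm{x}_M\le 1$ and $f(x)\ge v^\star-\eps$ can be found with probability at least $1-\delta$ in time $\tO(N\sqrt{\kappa\kappa_M/\eps})$.
For the unit ball, this is $\tO(N\sqrt{\kappa/\eps})$.
\end{corollary}

Both results are proved in Section~\ref{sub:analysis}.

\section{The Algorithm}

The method is stated in Algorithm~\ref{alg:main}. We first describe its three parts.

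\paragraph{Homogenization.}
Define
\[
	F = \begin{pmatrix} -c & b\tr \\ b & A \end{pmatrix}, \qquad
	G = \begin{pmatrix} 1 & 0 \\ 0 & -M \end{pmatrix}, \qquad
	H_p = (1-p)F+pG \quad (0\le p\le 1) ~.
\]
For $z=\alpha\cdot(1,x)$ with $\alpha\in\reals$ we have
\begin{align} \label{eq:hom}
	F[z]=\alpha^2\,(f(x)-c) ~, \qquad G[z]=\alpha^2\,(1-\norm{x}_M^2) ~.
\end{align}
We therefore look for a vector $z$ with $F[z]>0$ and $G[z]\ge 0$.

\paragraph{Binary search.}
Let $\gamma=\eta\mu/4$ and $T=\lceil\log_2(12\kappa/\eta)\rceil$.
The subroutine $\Probe(p)$ calls the oracle on $H_p$ with accuracy $\gamma$ and failure probability $\delta/(T+2)$, and receives a unit vector~$w$.
If $H_p[w]\ge\gamma$ it returns $w$.
Otherwise it halts the entire algorithm with the answer ``\texttt{infeasible}''.
The search finds two nearby values of $p$ at which the vectors returned lie on different sides of the cone $G[z]=0$.

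\paragraph{Step to the boundary.}
The two vectors are combined by the following lemma.

\begin{lemma} \label{lem:step}
Let $G,H$ be symmetric matrices, and suppose that $G[u]\le 0<G[v]$ and $H[v]\ge 0$.
Then the equation $G[u+tv]=0$ has a real root $t$ with $t\cdot u\tr Hv\ge 0$, and every such root satisfies $H[u+tv]\ge H[u]$.
\end{lemma}

\begin{algorithm}[ht]
\caption{\texttt{TwoVectors}\,$(A,b,M,c,\eta,\delta)$} \label{alg:main}
\begin{algorithmic}[1]
\REQUIRE an instance of \eqref{eq:problem}, $c\in[0,\lambda]$, $\eta\in(0,1]$ and $\delta\in(0,1)$
\ENSURE a vector $x$ satisfying \eqref{eq:approx}, unless a call to \Probe{} answers ``\texttt{infeasible}''
\STATE $(p,u)\gets(0,\Probe(0))$, \quad $(q,v)\gets(1,\Probe(1))$
\IF{$G[u]>0$}
	\STATE $z\gets u$
\ELSE
	\FOR{$i=1$ to $T$}
		\STATE $r\gets(p+q)/2$, \quad $w\gets\Probe(r)$
		\STATE \textbf{if} $G[w]\le 0$ \textbf{then} $(p,u)\gets(r,w)$ \textbf{else} $(q,v)\gets(r,w)$
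	\ENDFOR
	\STATE $z\gets u+tv$, where $t$ is a root of $G[u+tv]=0$ with $t\cdot u\tr H_p v\ge 0$
\ENDIF
\STATE write $z=(\alpha,y)$ with $\alpha\in\reals$, and \textbf{return} $x=y/\alpha$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis} \label{sub:analysis}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
The quadratic $t\mapsto G[u+tv]$ has leading coefficient $G[v]>0$ and value $G[u]\le 0$ at zero.
So it has a root $t\ge 0$ and a root $t\le 0$, and one of them satisfies $t\cdot u\tr Hv\ge 0$.
For such a root, $H[u+tv]=H[u]+2t\, u\tr Hv+t^2H[v]\ge H[u]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\norm{F}_2\le\max\{c,\norm{A}_2\}+\norm{b}\le 2\lambda$ and $\norm{G}_2\le\lambda$.

\paragraph{Running time.}
There are at most $T+2$ oracle calls, each on a matrix of norm at most $2\lambda$ with $O(N)$ non-zero entries.
The Lanczos method (Section~\ref{sub:oracle}) answers each of them in time $\tO(N\sqrt{\lambda/\gamma})=\tO(N\sqrt{\kappa/\eta})$.
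The remaining work is $O(N)$ per call.

\paragraph{Correctness.}
Suppose that some $x$ satisfies \eqref{eq:feas}.
Then $z=(1,x)$ has $F[z]\ge\eta$, $G[z]\ge\eta$ and $\norm{z}^2\le 1+1/\mu\le 2/\mu$.
Hence $\evmax(H_p)\ge\eta\mu/2=2\gamma$ for all $p\in[0,1]$, and \Probe{} halts the algorithm only if the oracle fails.
By the union bound, the answer ``\texttt{infeasible}'' is wrong with probability at most $\delta$.

Now suppose that no probe halts the algorithm.
We claim that the vector $z$ it computes has $F[z]>0$ and $G[z]\ge 0$.
This is clear if $z$ is set in line~3, since $F[u]=H_0[u]\ge\gamma$.
Otherwise, the conditions
\[
	G[u]\le 0<G[v] ~, \qquad H_p[u]\ge\gamma ~, \qquad H_q[v]\ge\gamma
\]
hold before the loop (as $G=H_1$), and each iteration preserves them.
After the loop $q-p=2^{-T}\le\gamma/(3\lambda)$, so
\[
	H_p[v] = H_q[v]-(q-p)(G-F)[v] \ge \gamma-3\lambda(q-p) \ge 0 ~.
\]
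By Lemma~\ref{lem:step}, the root in line~9 exists, and it gives $G[z]=0$ and
\[
	(1-p)F[z] = H_p[z] \ge H_p[u] > 0 ~.
\]
This proves the claim.
In particular $z=(\alpha,y)$ is non-zero and $\alpha^2\ge y\tr My$, which forces $\alpha\ne 0$ because $M$ is positive definite.
By \eqref{eq:hom}, the output $x=y/\alpha$ satisfies \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Feasible points have $\norm{x}^2\le 1/\mu$, so $0\le v^\star\le\kappa$.
Divide $A$ and $b$ by $\kappa$.
Now $v^\star\in[0,1]$, the condition number is $\kappa_M$, and the required accuracy is $3\eta$, where $\eta=\eps/(3\kappa)$.
A maximizer $x^\star$ has $b\tr x^\star\ge 0$, or else $-x^\star$ would be better.
Thus $f(\sqrt{1-\eta}\,x^\star)\ge(1-\eta)v^\star\ge v^\star-\eta$, and \eqref{eq:feas} is feasible whenever $c\le v^\star-2\eta$.

Bisect on $c\in[0,1]$ using Theorem~\ref{thm:main}, starting from $x=0$ and dividing $\delta$ evenly among the rounds.
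This maintains an interval $[c_-,c_+]$ and a feasible $x$ such that $f(x)\ge c_-$ and $v^\star\le c_++2\eta$.
After $\lceil\log_2(1/\eta)\rceil$ rounds, each taking time $\tO(N\sqrt{\kappa_M/\eta})$, we have $f(x)\ge v^\star-3\eta$.
\end{proof}

\subsection{Approximate Eigenvalue Computation} \label{sub:oracle}

The oracle is implemented in the standard way, using the following result.

\begin{theorem}[{\citealp[Theorem~4.2]{kuczynski1992}}] \label{thm:kw}
Let $C$ be an $m\times m$ symmetric positive definite matrix, $g$ a uniformly random unit vector, and $\theta\in(0,1)$.
With probability at least $1-1.648\sqrt{m}\,e^{-\sqrt{\theta}(2k-1)}$, the maximum of $C[w]$ over unit vectors $w\in\operatorname{span}\{g,Cg,\ldots,C^{k-1}g\}$ is at least $(1-\theta)\evmax(C)$.
\end{theorem}

The Lanczos method finds the maximizer with $k$ products by $C$ and $\tO(km)$ further operations.
For $\norm{B}_2\le 2\lambda$, apply it to $C=B+3\lambda I$, whose spectrum lies in $[\lambda,5\lambda]$, with $\theta=\gamma/(5\lambda)$.
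Then $k=O(\sqrt{\lambda/\gamma}\,\log(m/\delta))$ steps give a unit vector with $B[w]\ge\evmax(B)-\gamma$, with probability at least $1-\delta$.

\section{The Dependence on the Condition Number} \label{sec:kappa}

This section justifies the correction made in Section~\ref{sec:setup}, and is not used in the proofs above.
It refers to the arXiv version of \citet{hazan2014}.

That paper works with the matrices $F/(2\kappa)$ and $G/(2\kappa)$, and its SDP asks for values of order $\eps/\kappa$.
After this scaling, a point with slack $\eps/\kappa$ certifies only a value of order $\eps/\kappa^2$.
The SDP therefore corresponds to a slack of order at least $\eps$.
For a concrete failure, take $A=\diag(1/8,-8)$, $b=0$, $M=I$, $c=0$ and $\eps=1$, so that $\kappa=16$.
The point $x=(3/4,0)$ satisfies \eqref{eq:feas} with $\eta=\eps/\kappa$.
Unless it reports infeasibility, their solver must produce a matrix $X\succeq 0$ of trace at most one with $\operatorname{tr}(FX)\ge\eps/4$.
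No such matrix exists, since $\evmax(F)=1/8$.

The factor cannot be recovered by a better use of matrix-vector products.
At $\eps=1$ the slack is $\eta=1/\kappa$.
The original time bound then allows $\tO(\sqrt{\kappa})$ products, whereas Algorithm~\ref{alg:main} uses $\tO(\kappa)$.

\begin{proposition} \label{prop:lower}
There is a constant $a>0$ such that the following holds for infinitely many~$\kappa$.
Suppose that a randomized algorithm accesses $A$ only through matrix-vector products, and has the correctness guarantee of Theorem~\ref{thm:main} with $\eta=1/\kappa$ and $\delta=a/\log\kappa$.
Then it needs $\Omega(\kappa/\log\kappa)$ products in the worst case, over instances with $M=I$, $b=0$, $n\le\kappa$ and condition number $\kappa$.
\end{proposition}

\begin{proof}
We use a lower bound of \citet[Theorem~2.1 of the arXiv version, with $\beta=1/2$ and $s=d$]{braverman2020}.
It gives a constant $\rho>0$ and, for all large $d$, a random $d\times d$ matrix $0\preceq W\preceq I$ with the following property.
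Any algorithm making at most $d/2$ products with $W$ errs on $\evmax(W)$ by at least $1/(20d^2)$ with probability at least $\rho$.

Let $\kappa=20d$ and $c=\eta=1/\kappa$.
For $\tau\in[0,1]$ set $A=\frac{\kappa}{2}\diag(W-\tau I,\,-1)$.
This instance has condition number $\kappa$, and a product with $A$ costs one product with $W$.
A vector satisfying \eqref{eq:approx} shows that $\evmax(W)>\tau$.
If instead \eqref{eq:feas} is infeasible, then testing a top eigenvector of $W$ of length $\sqrt{1-\eta}$ gives
\[
	(1-\eta)\cdot\tfrac{\kappa}{2}\,(\evmax(W)-\tau)<2\eta ~,
\]
so that $\evmax(W)<\tau+8/\kappa^2$.
Hence $\ell=\lceil 2\log_2\kappa\rceil$ rounds of bisection on $\tau$ determine $\evmax(W)$ to within $9/\kappa^2<1/(20d^2)$.
For small enough $a$, the failure probability is at most $\ell\delta<\rho$.
The rounds must therefore use more than $d/2$ products in total in the worst case, so one of them uses more than $d/(2\ell)=\Omega(\kappa/\log\kappa)$.
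\end{proof}

The proposition does not apply to algorithms that read the entries of $A$.
For those, the same reduction shows that the uncorrected bound would approximate the top eigenvalue of any sparse $0\preceq W\preceq I$ to within $\theta$ in time $\tO(N\theta^{-1/4})$, where the Lanczos method takes $\tO(N\theta^{-1/2})$.

\end{document}
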